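\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Kac's Theorem with Signatures:\\
Quiver Representations in Definite and\\ Indefinite Inner Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\prm}{par}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of linear mappings and forms (bilinear over $\R$, sesquilinear over $\C$) in which some of the spaces carry nondegenerate scalar products of prescribed signatures. For every graph of such a system we determine all pairs (dimension, signature) of indecomposable systems. In the absence of skew-symmetric forms we also count the parameters whenever the Tits form is nonzero. The answer contains Kac's description of the dimensions of indecomposable quiver representations over $\R$ and $\C$, and Sergeichuk's description for unitary and Euclidean representations. The main step is a real version of Kac's lemma on reversing an arrow. Counting over finite fields does not see signatures; we use the virtual Poincar\'e polynomial instead.
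\end{abstract}

\section{Introduction}

A representation of a quiver, in the sense of Gabriel \cite{Gab}, is a family of vector spaces and linear mappings indexed by the vertices and arrows of a directed graph. For most quivers the indecomposable representations cannot be listed, but their dimensions can. Kac \cite{Kac1,Kac2} proved that over an algebraically closed field these dimensions are the positive roots. They are obtained by reflections from unit vectors and from the vectors with connected support in a certain cone. Sergeichuk \cite{Ser98} solved the same problem for representations in unitary and Euclidean spaces up to isometry. His answer is essentially a cone, with no reflections, and his proof is of a different nature.

Many problems of linear algebra are covered by neither theorem. Examples are systems of subspaces of a Euclidean or Minkowski space, mappings between indefinite inner product spaces, and systems of quadratic and symplectic forms. Such a system has a {\it type} $(z,\sigma)$. Here $z_i$ is the dimension of the $i$th space, and $\sigma_i$ is the number of positive squares minus the number of negative squares of its scalar product. In this paper we find the types of all indecomposable systems.

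To illustrate the answer, take a quiver without loops, with $m_{ij}$ arrows between $i$ and $j$, and give every space a nondegenerate symmetric or Hermitian scalar product. If $z$ has at least two nonzero coordinates and $z_i>\sum_jm_{ij}z_j$, make the replacement
\[
z_i\ \longmapsto\ 2\sum_jm_{ij}z_j-z_i
\]
and {\it leave $\sigma$ unchanged}. Repeat this as long as possible, and let $z^\circ$ be the result. Suppose that the support of $z^\circ$ is neither a single vertex nor a single arrow. Then an indecomposable representation of type $(z,\sigma)$ exists if and only if this support is connected and
\[
|\sigma_i|\le z_i^\circ\qquad\text{for all }i.
\]
Thus Sergeichuk's cone is the fundamental set of a root system. Every step away from it adds hyperbolic planes, which is why no reflections appear in the definite case.

Sergeichuk \cite{Ser87} reduced the classification of systems of forms and linear mappings to that of quiver representations and of Hermitian forms. This gives the signatures whenever the quiver representations can be listed; see \cite{MSSZ} for one mapping between indefinite spaces. In \cite{Ser08} he notes that the dimensions of indecomposable systems of forms and mappings do not depend on the orientation and are the positive roots. That statement prescribes neither nondegeneracy nor signatures. Over algebraically closed fields, orthogonal and symplectic representations were studied by Derksen and Weyman \cite{DW} and by Shmelkin \cite{Shm}, who described their dimensions in the finite and tame cases.

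We follow Kac's plan (see also \cite{KR}): reverse arrows, apply reflections \cite{BGP}, and count dimensions in the fundamental set. The obstacle is the first step. Kac proves it by counting representations over finite fields, where a Hermitian form has no signature. We replace numbers of points by classes in the Grothendieck ring of varieties, as has been done for other counts of quiver representations (see, for example, \cite{Wyss}). We stratify by the semisimple parts of endomorphism algebras with involution, and detect real points by the virtual Poincar\'e polynomial of McCrory and Parusi\'nski \cite{MP}.

In Section \ref{s2} we prove the resulting duality theorem for an arbitrary real bimodule with involution. In Section \ref{s3} we describe the types of indecomposable systems (Theorem \ref{main}) and count their parameters (Theorem \ref{params}). In Section \ref{s4} we specialize to quivers in inner product spaces and to systems of subspaces. We do not treat complex bilinear forms or quaternionic spaces.

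\section{Matrix problems with involution}\label{s2}

All vector spaces and algebras are finite dimensional, and subalgebras contain the identity.

\subsection{Counting parameters}

Let a real linear algebraic group $H$ act semialgebraically on a semialgebraic set $X$. There is a semialgebraic subset that meets each orbit exactly once \cite[Chapter 6, \S1]{vdD}; it can be viewed as a set of canonical forms. It is unique up to semialgebraic bijection, and we denote it by $X/H$. Its dimension is the {\it number of parameters}; we put $\dim\emptyset=-\infty$. The fibre dimension formula \cite[Chapter 4, \S1]{vdD} has two consequences.
\begin{itemize}
\item[(P1)] If two semialgebraic sets map semialgebraically to a third, and their fibres over each point have equal dimensions, then the two sets have equal dimensions.
\item[(P2)] If $\mathfrak h_x$ is the Lie algebra of the stabilizer of $x$, then
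\[
\dim X/H=\dim\{(x,h)\mid x\in X,\ h\in\mathfrak h_x\}-\dim H.
\]
\end{itemize}

For a field $K$ of characteristic zero, let $\mathcal M_K$ be the Grothendieck ring of $K$-varieties with the class of the affine line $\Aff^1$ inverted. Every constructible set $X$ over $K$ has a class $[X]\in\mathcal M_K$.

\begin{lemma}\label{groth}
{\rm(a)} Let $X$ and $X'$ be constructible sets over $K$ with morphisms to a $K$-variety $T$. If $[X_t]=[X'_t]$ in $\mathcal M_{K(t)}$ for every point $t\in T$, closed or not, then $[X]=[X']$.

{\rm(b)} If $[X]=[X']$ in $\mathcal M_\R$, then $\dim X(\R)=\dim X'(\R)$.
\end{lemma}

\begin{proof}
(a) Let $t$ be the generic point of a component of $T$. After multiplication by an affine space, the equality of the fibres over $t$ follows from finitely many defining relations of the Grothendieck ring. The varieties, subvarieties and isomorphisms in these relations extend over an open neighbourhood $T_0$ of $t$. Hence, for $T_0$ small enough, the parts of $X$ and $X'$ over $T_0$ have equal classes. Apply Noetherian induction to $T\setminus T_0$.

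(b) By \cite{MP}, there is a ring homomorphism $\beta$ from the Grothendieck ring of real varieties to $\mathbb Z[u]$ with the following properties: $\beta(\Aff^1)=u$; $\beta(X)=0$ if $X(\R)=\emptyset$; and otherwise $\beta(X)$ has degree $\dim X(\R)$ and positive leading coefficient. By additivity the same holds for constructible sets. Finally, $\beta$ extends to $\mathcal M_\R\to\mathbb Z[u,u^{-1}]$.
\end{proof}

\subsection{The duality theorem}

Let $E$ be a real algebra with an $\R$-linear involution $*$. Let $M$ be an $E$-bimodule with a linear involution such that $(axb)^*=b^*x^*a^*$. The superscripts $+$ and $-$ denote the sets of selfadjoint and skew-adjoint elements. The superscript $S$ denotes the set of elements that commute with a subalgebra $S$. The unitary group
\[
H=\{u\in E\mid u^*u=1\}
\]
acts on $M^+$ by $x\mapsto uxu^*$. For $x\in M^+$ put
\[
E_x=\{e\in E\mid ex=xe\}.
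\]
This is a $*$-subalgebra. We call $x$ {\it indecomposable} if $E_x$ has no selfadjoint idempotents except $0$ and $1$, and denote the set of such $x$ by $\ind M$.

The dual space $M^\vee$ is again a bimodule with involution:
\[
(afb)(x)=f(bxa),\qquad f^*(x)=f(x^*).
\]

\begin{theorem}\label{duality}
$\dim(\ind M)/H=\dim(\ind M^\vee)/H$. In particular, $M$ has an indecomposable element if and only if $M^\vee$ has one.
\end{theorem}

By a {\it Levi subalgebra} of an algebra with involution we mean a $*$-subalgebra complementary to the radical. The next lemma is essentially due to Taft \cite{Taft1,Taft2}.

\begin{lemma}\label{levi}
Let $B$ be an algebra with involution over a field of characteristic zero, $J$ its radical, and $S$ a semisimple $*$-subalgebra. Then $S$ lies in a Levi subalgebra. The group $\exp\,(J^-)^S$ acts transitively on the Levi subalgebras $L\supset S$, and the stabilizer of $L$ is $\exp\,(J^-)^L$.
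\end{lemma}

\begin{proof}
A Levi subalgebra $L_1$ exists by \cite{Taft1}. Let $\pi:B\to L_1$ be the projection along $J$. By Malcev's theorem, there is $u\in1+J$ with $usu^{-1}=\pi(s)$ for all $s\in S$. Applying the involution, we get $(u^*)^{-1}su^*=\pi(s)$, so $u^*u$ commutes with $S$. Hence $v=u(u^*u)^{-1/2}$ is a unitary element of $1+J$ satisfying
\begin{equation}\label{conj}
vsv^{-1}=\pi(s),\qquad s\in S.
\end{equation}
So $v^{-1}L_1v$ is a Levi subalgebra containing $S$.

Let $L$ and $L_1$ be Levi subalgebras that both contain $S$. Apply \eqref{conj} with $L$ in place of $S$. The resulting $v$ conjugates $L$ to $L_1$ and commutes with $S$. If $v\in1+J$ normalizes $L$, then $vlv^{-1}-l\in L\cap J=0$ for all $l\in L$. It remains to note that the unitary elements of $1+J$ form the group $\exp J^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
Let $K\supset\R$ be a field and $S$ a semisimple $*$-subalgebra of $E\otimes K$. Regard $W_S=(M^+\otimes K)^S$ as an affine space over $K$, and put
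\begin{align*}
W_S^\circ&=\{x\in W_S\mid S\text{ is a Levi subalgebra of }E_x\},\\
Z_S&=\{(x,h)\mid x\in W_S,\ h\in(E_x^-)^S\},\\
Y_S&=\{(x,h)\in Z_S\mid x\in W_S^\circ\}.
\end{align*}
Here points have coordinates in extensions of $K$. These sets are constructible by Chevalley's theorem. A prime will denote the same sets for $M^\vee$.

\medskip
1) We first prove that $[Z_S]=[Z'_S]$. We extend scalars to $K$ without changing notation. Since $S$ is separable,
\[
M=M^S\oplus[S,M],
\]
and $(M^\vee)^S$ is the annihilator of $[S,M]$. Both summands are stable under the involution, and under $x\mapsto hx-xh$ for $h\in(E^-)^S$. So $W'_S$ is the dual space of $W_S$, and the operator $x\mapsto hx-xh$ on $W'_S$ is minus the transpose of this operator on $W_S$. The two kernels have equal dimensions. They are the fibres of $Z'_S$ and $Z_S$ over $h$, so Lemma \ref{groth}(a) applies.

\medskip
2) We prove that $[Y_S]=[Y'_S]$ by descending induction on $\dim S$, for all fields $K$ at once.

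Let $T$ be the set of semisimple $*$-subalgebras $L\supset S$; it is a constructible subset of a union of Grassmannians. Put
\begin{gather*}
c(L)=\dim(L^-)^S-\dim(L^-)^L,\\
P=\{(L,x,h,v)\mid L\in T,\ (x,h)\in Y_L,\ v\in\Aff^{c(L)}\}.
\end{gather*}
Consider the fibre of $P$ over a point $x\in W_S$, and let $J$ be the radical of $E_x$. By Lemma \ref{levi}, the possible $L$ form one orbit of a unipotent group, and this orbit has a $K(x)$-point. It is therefore an affine space, of dimension
\[
\dim(J^-)^S-\dim(J^-)^L.
\]
For each such $L$, the pairs $(h,v)$ form a vector space of dimension
\[
\dim(J^-)^L+\dim(L^-)^L+c(L)=\dim(J^-)^L+\dim(L^-)^S.
\]
These numbers are constant along the orbit, and their sum is $\dim(E_x^-)^S$. So the fibres of $P$ and $Z_S$ over $x$ have equal classes. By Lemma \ref{groth}(a),
\[
[Z_S]=[P]=[Y_S]+[P_1],
\]
where $P_1$ is the part of $P$ with $L\ne S$. In the same way, $[Z'_S]=[Y'_S]+[P'_1]$.

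The fibres of $P_1$ and $P'_1$ over $L$ are $Y_L\times\Aff^{c(L)}$ and $Y'_L\times\Aff^{c(L)}$. They have equal classes by induction, since $\dim L>\dim S$. Hence $[P_1]=[P'_1]$, and step 1) gives $[Y_S]=[Y'_S]$.

\medskip
3) Now take $K=\R$. By Lemma \ref{levi}, the Levi subalgebra $S$ of $E_x$ is determined by the orbit of $x\in M^+$ up to conjugacy under $H$. The element $x$ is indecomposable if and only if $S$ has no selfadjoint idempotents except $0$ and $1$. So $(\ind M)/H$ and $(\ind M^\vee)/H$ both map to the set of conjugacy classes of such $S$. By Lemma \ref{levi} again, the fibre of the first map over the class of $S$ is $W_S^\circ(\R)/N$, where $N$ is the normalizer of $S$ in $H$.

Let $C$ be the centralizer of $S$ in $H$. Every derivation of $S$ is inner. If it commutes with $*$, it is induced by an element of $S^-$. Hence $\operatorname{Lie}N=\operatorname{Lie}C+S^-$. Since $S$ commutes with $W_S$, the identity components of $N$ and $C$ have the same orbits on $W_S$. Both groups have finitely many components. By (P2), the fibre has dimension
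\[
\dim W_S^\circ(\R)/C=\dim Y_S(\R)-\dim C.
\]
By step 2) and Lemma \ref{groth}(b), this number is the same for $M^\vee$. The theorem follows from (P1).
\end{proof}

\subsection{Forms and subspaces}\label{forms}

From now on $\F$ is $\R$ or $\C$. A {\it form} is a sesquilinear form, semilinear in the first argument; over $\R$ it is bilinear. For a form $F$ on $X\times Y$, put $F^*(y,x)=\overline{F(x,y)}$. We write $X^*$ for the space of semilinear functionals on $X$. A linear mapping $\varphi:Y\to X$ is identified with the form $\overline{\xi(\varphi y)}$ on $X^*\times Y$.

An {\it $E$-space} is a vector space over $\F$ on which $E$ acts by linear operators. If $X$ is an $E$-space, then so is $X^*$, with $(e\xi)(x)=\xi(e^*x)$. For $E$-spaces $X$ and $Y$, the forms on $X\times Y$ make up an $E$-bimodule $\Form(X,Y)$:
\[
(aFb)(x,y)=F(a^*x,by).
\]
We use two bimodules with involution.
\begin{itemize}
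\item $\Form(X,Y)\oplus\Form(Y,X)$ with $(F,G)\mapsto(G^*,F^*)$. Its selfadjoint elements $(F,F^*)$ correspond to arbitrary forms on $X\times Y$.
\item $\Form(X,X)$ with $F\mapsto\varepsilon F^*$, where $\varepsilon=\pm1$. Its selfadjoint elements are the {\it $\varepsilon$-Hermitian} forms.
\end{itemize}
Write forms as matrices in dual bases. The pairing
\[
\Form(Y^*,X^*)\times\Form(X,Y)\to\R,\qquad\langle G,F\rangle=\operatorname{Re}\tr GF,
\]
is nondegenerate, and satisfies $\langle aGb,F\rangle=\langle G,bFa\rangle$ and $\langle G^*,F^*\rangle=\langle G,F\rangle$. Therefore {\it the dual of each of the two bimodules is obtained by replacing $X$ and $Y$ with $X^*$ and $Y^*$}.

Call a subspace of an $E$-space {\it indecomposable} if no selfadjoint idempotent of $E$ other than $0$ and $1$ preserves it.

\begin{corollary}\label{grass}
Let $E\ne0$, and let $X$ be an $E$-space. The indecomposable subspaces of dimension $k$ in $X$ and those of codimension $k$ have the same number of parameters under $H$.
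\end{corollary}

\begin{proof}
Put $Y=\F^k$. Let the algebra $E\times\End Y\times(\End Y)^{\rm op}$, with $(e,f,g)^*=(e^*,g,f)$, act on $X$ through $e$ and on $Y$ through $f$. Its unitary group is $H\times{\rm GL}(Y)$. A selfadjoint idempotent $(e,f,f)$ commutes with $\varphi:Y\to X$ if and only if $e\varphi=\varphi f$. So $\varphi$ is indecomposable if and only if it is injective and its image is indecomposable. Similarly, $\psi:X\to Y$ is indecomposable if and only if it is surjective and its kernel is indecomposable. These two problems are dual, so Theorem \ref{duality} applies.
\end{proof}

\section{Representations of a quiver with forms}\label{s3}

A {\it quiver with forms} $Q$ has vertices $1,\dots,p$. With each vertex $i$ we associate two symbols $i$ and $i^*$, and put $i^{**}=i$. In addition, $Q$ has
\begin{itemize}
\item finitely many {\it edges}, each with two ends $u,v$ taken from these symbols (loops and multiple edges are allowed);
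\item finitely many {\it half-loops}, each with one end $u$ and a sign $\varepsilon=\pm1$; if $\F=\C$, all signs are $1$.
\end{itemize}
Some half-loops are {\it marked}. At each vertex $i$ at most one is marked, and its end is $i$.

A {\it representation} $A$ of $Q$ consists of vector spaces $A_1,\dots,A_p$, a form on $A_u\times A_v$ for each edge, and an $\varepsilon$-Hermitian form on $A_u$ for each half-loop. Here $A_{i^*}=A_i^*$. The forms of the marked half-loops must be nondegenerate; we call them {\it scalar products}. Isomorphisms and direct sums are defined in the usual way; in particular, isomorphisms are isometries and direct sums are orthogonal. An edge with ends $j^*,i$ is an {\it arrow} $i\to j$.

The {\it type} of $A$ is the pair $(z,\sigma)$, where $z_i=\dim A_i$. If $A_i$ has a scalar product of sign $1$, then $\sigma_i$ is its signature (positive minus negative squares); otherwise $\sigma_i=0$. Thus a pair of integer vectors is a type if and only if $z\ge0$ and
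\begin{itemize}
\item $|\sigma_i|\le z_i$ and $\sigma_i\equiv z_i\pmod2$ at the scalar products of sign $1$;
\item $\sigma_i=0$ at all other vertices;
\item $z_i$ is even at the scalar products of sign $-1$.
\end{itemize}

Fix the spaces and the scalar products. The representations of type $(z,\sigma)$ then form a real vector space $R$, and their isomorphism classes are the orbits of a product $G$ of general linear groups and isometry groups. We denote by $\prm(z,\sigma)$ the number of parameters of the indecomposable representations. It is $-\infty$ if there are none, in particular if $(z,\sigma)$ is not a type.

\subsection{Endomorphisms and the Tits form}

For a representation $A$, consider the real algebra
\[
\prod_i\End A_i\times(\End A_i)^{\rm op},\qquad(f,g)^*=(g,f),
\]
acting on $A_i$ through $f_i$. Let $E(A)$ consist of those $e$ for which both $e$ and $e^*$ commute with all forms of $A$, in the sense of Section \ref{forms}. The unitary elements of $E(A)$ are the automorphisms of $A$. Its selfadjoint idempotents are the projections belonging to direct decompositions of $A$.

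The {\it double} $\tilde Q$ is an ordinary quiver. Its vertices are the symbols $i$ and $i^*$, identified when $i$ has a marked half-loop. An edge with ends $u,v$ gives two arrows $v\to u^*$ and $u\to v^*$. An unmarked half-loop gives one arrow $u\to u^*$. Regarding the forms of $A$ as linear mappings, and using the scalar products for the identifications, we obtain a representation $\tilde A$ of $\tilde Q$ with
\[
\End\tilde A=E(A)
\]
(compare \cite{Ser87}). We denote its dimension by $\tilde z$.

For $i\ne j$, let $m_{ij}$ be the number of edges between the vertices $i$ and $j$. Let $m_{ii}$ be twice the number of loops at $i$ plus the number of half-loops at $i$, marked or not. Put
\[
(x,y)=2\sum_ix_iy_i-\sum_{i,j}m_{ij}x_iy_j,\qquad q(z)=\tfrac12(z,z).
\]
Let $w(z)$ be the sum of $\varepsilon z_i$ over all half-loops, where $i$ is the vertex of the half-loop and $\varepsilon$ is its sign. Then
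\begin{equation}\label{count}
\dim R-\dim G=
\begin{cases}
-2q(z)&\text{if }\F=\C,\\
\tfrac12w(z)-q(z)&\text{if }\F=\R.
\end{cases}
\end{equation}

Let $e_i$ be the $i$th unit vector. If $m_{ii}\le1$, the {\it reflection}
\[
r_iz=z-\frac{2(z,e_i)}{(e_i,e_i)}\,e_i
\]
preserves $q$. It replaces $z_i$ by
\[
\sum_{j\ne i}m_{ij}z_j-z_i\quad\text{if }m_{ii}=0,\qquad
2\sum_{j\ne i}m_{ij}z_j-z_i\quad\text{if }m_{ii}=1.
\]

\subsection{The set of types of indecomposable representations}

Let $\supp z$ be the part of $Q$ on the vertices with $z_i\ne0$. Suppose that $z\ge0$ is not a multiple of $e_i$, that $m_{ii}\le1$, and that $(z,e_i)>0$. Then we may replace $z$ by the smaller vector $r_iz$. Starting from a nonzero $z\ge0$, make such replacements in any order for as long as possible. The result $z^\circ$ will be called a {\it reduced form} of $z$. Either $z^\circ$ has a negative coordinate, or it is a positive multiple of some $e_i$ with $m_{ii}\le1$, or it is a nonzero vector with
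\begin{equation}\label{fund}
z^\circ\ge0,\qquad(z^\circ,e_i)\le0\quad\text{for all }i.
\end{equation}
In the second case $q(z)>0$, and in the third $q(z)\le0$.

\begin{theorem}\label{main}
Let $(z,\sigma)$ be a type with $z\ne0$, and let $z^\circ$ be a reduced form of $z$. Then $Q$ has an indecomposable representation of type $(z,\sigma)$ if and only if $(z^\circ,\sigma)$ is a type, $\supp z^\circ$ is connected, and one of the following holds.
\begin{itemize}
\item[\rm(i)] $q(z)>0$, and either $z^\circ=e_i$, or $z^\circ=2e_i$ and there is a half-loop of sign $-1$ at $i$.
\item[\rm(ii)] $q(z)=0$, and $|\sigma_i|\le\theta\delta_i$ for all $i$. Here $z^\circ=k\delta$, where $k$ is the greatest common divisor of the coordinates of $z^\circ$, and
\[
\theta=\begin{cases}
1&\text{if $k$ is odd},\\
2&\text{if $k\equiv2\ ({\rm mod}\ 4)$ and $\supp z^\circ$ has a half-loop of sign $-1$},\\
0&\text{otherwise}.
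\end{cases}
\]
\item[\rm(iii)] $q(z)<0$.
\end{itemize}
\end{theorem}

To {\it reverse} an edge or an unmarked half-loop is to replace each of its ends $u$ by $u^*$. For an arrow this is the usual change of direction.

\begin{lemma}\label{reverse}
Reversing an edge or an unmarked half-loop does not change $\prm(z,\sigma)$.
\end{lemma}

\begin{proof}
Delete the edge or half-loop, and let $B$ be a representation of type $(z,\sigma)$ of what remains. Put $E=E(B)$. The extensions of $B$ to $Q$ are the selfadjoint elements $x$ of one of the bimodules $M$ of Section \ref{forms}. For the extension $A$ given by $x$ we have $E(A)=E_x$. So the classes of indecomposable representations over the class of $B$ form the set $(\ind M)/H$. After the reversal they form $(\ind M^\vee)/H$. Apply Theorem \ref{duality} and (P1).
\end{proof}

\begin{lemma}\label{reflect}
Let $m_{ii}\le1$, and let $(z,\sigma)$ be a type in which $z$ is not a multiple of $e_i$. Then $\prm(r_iz,\sigma)=\prm(z,\sigma)$.
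\end{lemma}

\begin{proof}
Let $A$ be a representation of type $(z,\sigma)$ or $(r_iz,\sigma)$. Let $B\ne0$ be its restriction to the vertices other than $i$. Call $A$ {\it minimal} if it has no nonzero summand concentrated at $i$. Every indecomposable $A$ is minimal.

There are no loops at $i$. By Lemma \ref{reverse}, we may assume that the edges at $i$ combine into one linear mapping $\varphi:U\to A_i$ or, if we prefer, $\psi:A_i\to U$. Here $U$ is a direct sum of spaces $B_j$ and $B_j^*$. So $U$ is an $E(B)$-space, and
\[
\dim U=\sum_{j\ne i}m_{ij}z_j.
\]
In each of three cases we encode a minimal $A$ by some data $D$, which include $B$, and a subspace $K$ of a space $X$ determined by $D$.

\medskip
1) {\it There is no half-loop at $i$.} Then $A$ is minimal if and only if $\varphi$ is surjective. Put $D=B$, $X=U$, $K=\Ker\varphi$. We have
\begin{equation}\label{z1}
z_i=\dim X-\dim K.
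\end{equation}

\medskip
2) {\it There is a marked half-loop at $i$.} Then $A$ is minimal if and only if $(\im\varphi)^\perp$ is totally isotropic, that is, lies in $\im\varphi$. Let $g$ be the form on $U$ induced by the scalar product. Put $D=(B,g)$, let $X$ be the radical of $g$, and put $K=\Ker\varphi\subset X$. For a minimal $A$ we have $(\im\varphi)^\perp=\varphi(X)$, so
\begin{equation}\label{z2}
z_i=\rank g+2(\dim X-\dim K).
\end{equation}
If the sign is $1$, then $\sigma_i$ is the signature of $g$. Every pair $(D,K)$ occurs: complete the radical $X/K$ of $U/K$ to a hyperbolic space. By Witt's extension theorem, the pair determines $A$ up to isomorphism.

\medskip
3) {\it There is an unmarked half-loop at $i$.} By Lemma \ref{reverse}, we may assume that it is a form $h$ on $A_i$. We use $\psi$, and put $N=\Ker\psi$. A nondegenerate subspace of $N$ splits off from $A$. So does the intersection of $N$ with the radical of $h$. It follows that $A$ is minimal if and only if $N$ is totally isotropic and this intersection is zero.

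For a minimal $A$, put $U_0=\psi(N^\perp)$, and let $g$ be the form induced by $h$ on $U_0\simeq N^\perp/N$. Put
\[
D=(B,U_0,g),\qquad X=U/U_0,\qquad K=\im\psi/U_0.
\]
Let $V$ be any complement of $U_0$ in $\im\psi$. A lift of $V$ to $A_i$ is paired nondegenerately with $N$. Correcting it by elements of $N$, we make it totally isotropic. The orthogonal complement of $V\oplus N$ is then mapped isomorphically onto $U_0$. Thus
\[
A_i=U_0\oplus V\oplus V^*,
\]
the form $h$ is the sum of $g$ and the hyperbolic form, and $\psi$ is the projection onto $U_0\oplus V$. So $(D,K)$ determines $A$ up to isomorphism, every pair $(D,K)$ occurs, and
\begin{equation}\label{z3}
z_i=\dim U_0+2\dim K.
\end{equation}

\medskip
In each case we have a semialgebraic bijection between the isomorphism classes of minimal representations and of pairs $(D,K)$, and it respects direct sums. Let $E(D)$ consist of those $e\in E(B)$ for which $e$ and $e^*$ preserve $U_0$ (in case 3) and commute with $g$ (in cases 2 and 3). Then $X$ is an $E(D)$-space, and the unitary group of $E(D)$ is the automorphism group of $D$. The representation $A$ is indecomposable if and only if $K$ is an indecomposable subspace.

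In each of \eqref{z1}--\eqref{z3}, replacing $\dim K$ by $\dim X-\dim K$ replaces $z$ by $r_iz$. The vector $\sigma$ depends only on $D$. By Corollary \ref{grass}, the indecomposable representations of types $(z,\sigma)$ and $(r_iz,\sigma)$ lying over a given class of $D$ have the same number of parameters. Apply (P1).
\end{proof}

Part (a) of the next lemma is Kac's inequality \cite{Kac1}.

\begin{lemma}\label{negative}
Let $z\ge0$ have connected support, let $(z,e_i)\le0$ for all $i$, and let $q(z)<0$.

{\rm(a)} If $z=a+b$ with nonzero $a,b\ge0$, then $(a,b)<0$.

{\rm(b)} For every type $(z,\sigma)$, the decomposable representations form a subset of $R$ of smaller dimension.
\end{lemma}

\begin{proof}
(a) Put $t_i=a_i/z_i$ on the support of $z$. Then
\[
(a,b)=\sum_it_i(1-t_i)z_i\,(z,e_i)-\frac12\sum_{i,j}m_{ij}z_iz_j(t_i-t_j)^2.
\]
The first sum is nonpositive and the second is nonnegative. If the second vanishes, all $t_i$ equal one number $t\in(0,1)$, and the first equals $2t(1-t)q(z)<0$.

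(b) Fix the types of two nonzero summands, of dimensions $a$ and $b$. Let $R_a,G_a$ and $R_b,G_b$ be the corresponding spaces and groups. The representations with such a decomposition form the set $G(R_a\oplus R_b)$. By \eqref{count}, its dimension is at most
\[
\dim G-\dim G_a-\dim G_b+\dim R_a+\dim R_b=\dim R+(a,b)\dim_\R\F,
\]
which is less than $\dim R$. There are finitely many choices of the two types.
\end{proof}

\begin{lemma}\label{isotropic}
Let $(z,\sigma)$ be a type with $z\ne0$. Suppose that $\supp z$ is connected, $(z,e_i)\le0$ for all $i$, and $q(z)=0$. Then an indecomposable representation of type $(z,\sigma)$ exists if and only if the inequalities of Theorem {\rm\ref{main}(ii)} hold with $z^\circ=z$.
\end{lemma}

\begin{proof}
We may assume that $Q=\supp z$. Then $(z,e_i)=0$ for all $i$. If $Q$ has no half-loops, its graph is an extended Dynkin diagram (possibly a single loop), and $\delta$ is its minimal imaginary root.

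Otherwise take two copies of the graph, and turn each half-loop into an edge joining the copies. The resulting connected graph has a positive vector in the radical of its Tits form, so it is an extended Dynkin diagram. It has an involution that fixes no vertex and reverses an edge. This leaves two possibilities for $Q$:
\begin{itemize}
\item a {\it chain}: a path with a half-loop at each end, and $\delta=(1,\dots,1)$;
\item a {\it fork}: a path with a half-loop at one end and two leaves attached to the other; $\delta$ equals $2$ on the path and $1$ on the leaves.
\end{itemize}
In both cases the path may consist of one vertex.

Replacing $A_i$ by $A_i^*$ interchanges the symbols $i$ and $i^*$ without changing the problem; a scalar product is replaced by its inverse. So, if the graph is a tree, we may assume that all edges are arrows. By Lemma \ref{reverse}, we may choose their directions, and assume that the ends of the half-loops have no stars.

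\medskip
{\it Necessity.} Let $A$ be indecomposable with $\sigma\ne0$. Then $Q$ is a chain or a fork, and $\tilde Q$ is an extended Dynkin quiver of type $\tilde A$ or $\tilde D$ with minimal imaginary root $\tilde\delta$.

We claim that $\tilde A$ is indecomposable. Let $S$ be a Levi subalgebra of $E(A)$. It has no nontrivial selfadjoint idempotents. So either $S$ has two simple factors interchanged by $*$, or $S$ is a matrix algebra over a division algebra, and $*$ is the adjoint for a Hermitian or skew-Hermitian form with no proper nonzero nondegenerate subspace. Such a form is one-dimensional or a hyperbolic plane. Hence, unless $S$ is a division algebra, it contains an idempotent $e$ with $e+e^*=1$. But then every space with a scalar product is the sum of the totally isotropic subspaces $eA_i$ and $e^*A_i$, and $\sigma=0$. So $E(A)$ is local, as claimed.

Let $\langle\,,\rangle$ be the Euler form of $\tilde Q$, and call $\partial(d)=\langle\tilde\delta,d\rangle=-\langle d,\tilde\delta\rangle$ the defect of $d$. We use the following part of the classification of representations of extended Dynkin quivers \cite{DR}; for an oriented cycle it follows from Fitting's lemma. In an indecomposable representation of dimension $k\tilde\delta$, the subrepresentations of defect zero form a chain
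\[
0=U_0\subset U_1\subset\dots\subset U_m,
\]
and one of the following holds:
\begin{itemize}
\item[(A)] $k$ divides $m$, and every factor $U_s/U_{s-1}$ has dimension at most $\tilde\delta$;
\item[(B)] $\F=\R$, $k=2m$, and every factor has dimension $2\tilde\delta$ and endomorphism algebra $\C$.
\end{itemize}

For a subrepresentation $U$ of $\tilde A$, let $U^\perp$ have at the vertex $u$ the annihilator of the space of $U$ at $u^*$. It is a subrepresentation of dimension $\tilde z-(\dim U)^*$. Since $*$ reverses the arrows of $\tilde Q$, we have $\partial(d^*)=-\partial(d)$, so $U^\perp$ and $U$ have the same defect. Therefore $U_s^\perp=U_{m-s}$. As $\sigma\ne0$, no $U_s$ equals its own annihilator, so $m$ is odd. The forms of $A$ descend to the middle factor. This gives a representation $Y$ of $Q$ with
\[
\tilde Y=U_{(m+1)/2}/U_{(m-1)/2}
\]
and with the same signatures as $A$.

In case (A), $k$ is odd and $|\sigma_i|\le\delta_i$. In case (B), $k\equiv2\pmod4$ and $|\sigma_i|\le2\delta_i$. It remains to exclude case (B) when all signs are $1$.

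Choose $j\in E(Y)\simeq\C$ with $j^2=-1$. If $j^*=j$, then $j$ changes the sign of each scalar product, so $\sigma=0$. Hence $j^*=-j$, and $j$ is an automorphism of $Y$. Then $Y$ is obtained from a complex representation $Y'$ of dimension $\delta$ by taking the real parts of all forms.

Forget the half-loops of $Y'$. We get a representation of a Dynkin quiver of type $A$ or $D$. Its indecomposable summands can be given by real matrices, and have dimension at most $1$ at the vertices with half-loops. For a chain, the half-loops have Hermitian $1\times1$ matrices, which are real. For a fork, the half-loop has a Hermitian $2\times2$ matrix whose two basis vectors lie in different summands; rescaling one summand makes it real. So $Y'$ is the complexification of a real representation $Y_0$. Then $Y\simeq Y_0\oplus Y_0$, contrary to $E(Y)\simeq\C$.

\medskip
{\it Sufficiency.} Let $J_m(\lambda)$ be the upper triangular Jordan block, and let $Z_m=[\delta_{s+t,m+1}]$ be the reversed identity matrix. For real $\lambda\ne0$, the matrix $Z_mJ_m(\lambda)$ is symmetric and has the same signature as $\lambda Z_m$. The signature of $Z_m$ is $1$ for odd $m$ and $0$ for even $m$.

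Suppose that $Q$ has no half-loops. If it is a tree, it is an ordinary extended Dynkin quiver, and it has an indecomposable representation of dimension $k\delta$ \cite{DR}. If it is a cycle, make all edges but one into arrows, and put identity matrices on them. Put $J_k(0)$ on the last edge. This matrix is indecomposable both as an operator and as a form \cite{HS}.

Let $Q$ be a chain with signs $\varepsilon_1\ge\varepsilon_2$. Put identity matrices on its arrows. We need an indecomposable pair $(B_1,B_2)$ of forms on $\F^k$ with these signs. We take it from the classical list (see \cite{Tho}).
\begin{itemize}
\item[1)] $\varepsilon_1=\varepsilon_2=1$: take $B_1=\pm Z_k$ and $B_2=\pm Z_kJ_k(1)$, with independent signs.
\item[2)] $\varepsilon_1=1$, $\varepsilon_2=-1$, $k$ odd: take $B_1=\pm[(-1)^s\delta_{s+t,k+1}]$ and $B_2=B_1J_k(0)$.
\item[3)] $\varepsilon_1=1$, $\varepsilon_2=-1$, $k=2m$ with $m$ odd: for the signatures $\pm2$, take
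\[
B_1=\pm Z_m\otimes I_2,\qquad B_2=Z_mJ_m(1)\otimes\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
\item[4)] $\varepsilon_2=-1$, $k=2m$: for $\sigma=0$, take
\begin{equation}\label{hyp}
B_s=\begin{bmatrix}0&X_s\\ \varepsilon_sX_s^T&0\end{bmatrix}\qquad(s=1,2)
\end{equation}
with $X_1=I_m$ and $X_2=J_m(1)$.
\item[5)] $\varepsilon_1=\varepsilon_2=-1$, $k=2m+1$: take \eqref{hyp} with the $m\times(m+1)$ matrices $X_1=[I_m\ 0]$ and $X_2=[0\ I_m]$.
\end{itemize}
These pairs give all the required signatures. The only degenerate forms among them are skew-symmetric of odd size, and the corresponding half-loops are unmarked because $(z,\sigma)$ is a type.

In 1)--3) the operator $B_1^{-1}B_2$ is indecomposable. In 5) the pencil has two indecomposable summands, neither of them square, so the pair of forms is indecomposable. In 4), $B_1^{-1}B_2$ has two Jordan blocks. A decomposition would have a summand on which this operator is $J_m(1)$. If $\varepsilon_1=1$, this is impossible because the operator of every summand is similar to its negative. If $\varepsilon_1=-1$, it is impossible because $B_2-B_1$ would be skew-symmetric of corank $1$ on a space of even dimension.

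Finally, let $Q$ be a fork with sign $\varepsilon$. Put identity matrices on the path, and embed the leaves as the two summands of $\F^k\oplus\F^k$. On the half-loop put
\begin{equation}\label{forkform}
\begin{bmatrix}B_1&I\\ \varepsilon I&B_2\end{bmatrix}.
\end{equation}
The decompositions of this representation correspond to those of the system formed by $B_1$ on $\F^k$ and $B_2$ on $(\F^k)^*$.

If $\varepsilon=1$, take $B_1=aZ_k$ and $B_2=bZ_kJ_k(1)$ with real $a,b$ and $ab\ne0,1$. The system is indecomposable, since $B_2B_1$ is similar to one Jordan block. The form \eqref{forkform} is congruent to $aZ_k\oplus Z_k(bJ_k(1)-a^{-1}I)$. Its signature is $0$ for even $k$, and takes each of the values $0,\pm2$ for odd $k$. If $\varepsilon=-1$, an indecomposable system $(B_1,B_2)$ exists by the case of a chain and Lemma \ref{reverse}. Multiplying $B_2$ by a small nonzero number makes \eqref{forkform} nondegenerate.
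\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{reflect} along the reduction from $z$ to $z^\circ$. The coordinates do not increase, and their parities at the vertices with scalar products do not change. So if some intermediate pair is not a type, then $(z^\circ,\sigma)$ is not a type and $\prm(z,\sigma)=-\infty$. In every case
\begin{equation}\label{reduce}
\prm(z,\sigma)=\prm(z^\circ,\sigma).
\end{equation}
We may now assume that $(z^\circ,\sigma)$ is a type with connected support, since otherwise both sides are $-\infty$.

If $q(z)>0$, a representation of dimension $z^\circ$ is one space with at most one $\varepsilon$-Hermitian form. It is indecomposable exactly when it is a line or a symplectic plane. This gives (i). If $q(z)\le0$, then $z^\circ$ satisfies \eqref{fund}. Lemma \ref{isotropic} gives (ii), and Lemma \ref{negative}(b) gives (iii).
\end{proof}

\subsection{The number of parameters}

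By \eqref{reduce}, there are finitely many indecomposable representations of type $(z,\sigma)$ when $q(z)>0$. When $q(z)<0$, the number of parameters is the same for all signatures that occur.

\begin{theorem}\label{params}
Let all half-loops of $Q$ have sign $1$. Let $(z,\sigma)$ be the type of an indecomposable representation, with $q(z)<0$.

{\rm(a)} If the double of $\supp z^\circ$ is connected, which is the case whenever $\supp z^\circ$ has a half-loop, then
\[
\prm(z,\sigma)=\begin{cases}
1-2q(z)&\text{if }\F=\C,\\
\tfrac12w(z^\circ)-q(z)&\text{if }\F=\R.
\end{cases}
\]

{\rm(b)} Otherwise, $\prm(z,\sigma)=(1-q(z))\dim_\R\F$.
\end{theorem}

\begin{proof}
By \eqref{reduce}, we may assume that $z=z^\circ$ and $Q=\supp z$. In case (b) the double has two components interchanged by $*$. The representations of $Q$ are then the ordinary representations of one component, whose Tits form is $q$.

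The stated numbers are lower bounds by Lemma \ref{negative}(b) and \eqref{count}. Here we use that the scalars of modulus $1$ act trivially on $R$ when $\F=\C$, and that all of $\F^\times$ acts trivially in case (b).

For the upper bound we use (P2), as Kac does. Let $\mathfrak g$ be the Lie algebra of $G$. For $h\in\mathfrak g$, let the superscript $h$ denote the elements commuting with $h$, and put
\[
N(h)=\dim R^h-\dim\mathfrak g^h.
\]
The elements of $\mathfrak g$ with given Jordan forms on all spaces lie in finitely many $G$-orbits. Hence
\begin{equation}\label{upper}
\prm(z,\sigma)\le\max\,(f+N(h)).
\end{equation}
The maximum is over the Jordan types of those $h$ that lie in $E(A)^-$ for some indecomposable $A$, and $f$ is the number of real parameters in the eigenvalues.

(a) Let $\tilde q$ be the Tits form of $\tilde Q$, so that $\tilde q(\tilde z)=2q(z)$. Extend scalars to $\C$ if $\F=\R$, and let $\gamma_1,\dots,\gamma_r$ be the dimensions of the nonzero spaces
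\[
\Ker(h-\lambda)^s/\Ker(h-\lambda)^{s-1}\qquad(\lambda\in\C,\ s\ge1),
\]
graded by the vertices of $\tilde Q$. Their sum is $\tilde z$. The vector $\tilde z$ satisfies the hypotheses of Lemma \ref{negative} for $\tilde Q$. Adding the inequalities $(\gamma_t,\tilde z-\gamma_t)<0$, we obtain
\begin{equation}\label{gap}
\sum_t\tilde q(\gamma_t)\ge\tilde q(\tilde z)+1\qquad\text{if }r\ge2.
\end{equation}

Let $E_0$ be the product of the algebras $\End A_u$ over the vertices of $\tilde Q$, and let $M$ be the space of representations of $\tilde Q$ on these spaces. Then $\mathfrak g=E_0^-$ and $R=M^+$. The formula for the dimension of the space of intertwiners of two operators gives
\begin{equation}\label{frob}
\dim_\F M^h-\dim_\F E_0^h=-\sum_t\tilde q(\gamma_t).
\end{equation}

Let $\F=\C$. Then $N(h)$ equals \eqref{frob}. The element $ih\in E(A)$ is selfadjoint and $A$ is indecomposable, so the real minimal polynomial of $ih$ is a power of an irreducible one. Hence $f\le2$, and $f\le1$ if $r=1$. By \eqref{gap}, $f+N(h)\le1-2q(z)$.

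Let $\F=\R$. Then $2N(h)$ is \eqref{frob} plus the traces of the involution on $M^h$ and on $E_0^h$. The involution interchanges the summands of these spaces in pairs, except for one summand for each half-loop. That summand is the space of $h$-invariant forms on some $A_u$, with transposition. Decompose $A_u\otimes\C$ into Jordan blocks. The forms between different blocks contribute $0$ to the trace. A block of size $s$ carries at most $s$ independent invariant forms. So the sum of the traces is at most $w(z)$, and
\[
N(h)\le\mu-\frac12\Bigl(\sum_t\tilde q(\gamma_t)-\tilde q(\tilde z)\Bigr),
\qquad\mu:=\tfrac12w(z)-q(z)\in\mathbb Z.
\]
The minimal polynomial of the selfadjoint element $h^2$ is a power of an irreducible one. So the eigenvalues of $h$ are $\pm\lambda,\pm\bar\lambda$ for some $\lambda$. There are three cases.
\begin{itemize}
\item $\lambda=0$. Then $f=0$ and $N(h)\le\mu$.
\item $\lambda\ne0$ is real or purely imaginary. Then $f\le1$ and $r\ge2$. By \eqref{gap}, the integer $f+N(h)$ is at most $\mu+\frac12$, hence at most $\mu$.
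\item There are four distinct eigenvalues. Then $f\le2$. The $\gamma_t$ belonging to $\pm\lambda$ add up to $\tilde z/2$, and so do the others. Applying \eqref{gap} twice to $\tilde z/2$, and using $\tilde q(\tilde z/2)\le-1$, we get
\[
\sum_t\tilde q(\gamma_t)\ge2\tilde q(\tilde z/2)+2\ge\tilde q(\tilde z)+4.
\]
So $f+N(h)\le\mu$.
\end{itemize}
Together with \eqref{upper}, this proves (a).

(b) Define the $\gamma_t$ on one component of $\tilde Q$. Then $N(h)=-\dim_\R\F\cdot\sum q(\gamma_t)$, and \eqref{gap} holds for $q$ and $z$. The minimal polynomial of $h$ over $\F$ on this component is a power of an irreducible one. So either $f\le\dim_\R\F$, or $\F=\R$, $f=2$ and $r\ge2$. In both cases $f+N(h)\le(1-q(z))\dim_\R\F$.
\end{proof}

The hypothesis on the signs cannot be omitted. Triples of skew-symmetric forms on $\R^2$ have two parameters, whereas $\frac12w(z)-q(z)=-1$.

\section{Definite and indefinite scalar products}\label{s4}

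For an ordinary quiver, Theorem \ref{main} says that the dimensions of indecomposable representations over $\R$ and $\C$ are the positive roots, and Theorem \ref{params}(b) is Kac's count of parameters. In general, the conditions of Theorem \ref{main} do not involve the field. This gives the following extension of the result of \cite{Ser98} on Euclidean and unitary dimensions.

\begin{corollary}
If all half-loops of $Q$ have sign $1$, then the indecomposable real representations and the indecomposable complex representations of $Q$ have the same set of types.\qed
\end{corollary}

\subsection{Quivers in inner product spaces}

Let $Q$ be an ordinary quiver with a marked half-loop of sign $1$ added at every vertex. Reflections exist at the vertices without loops. The only support with $q=0$ in Lemma \ref{isotropic} is $\bullet\!\to\!\bullet$, so Theorem \ref{main} takes the following form.

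\begin{corollary}\label{inner}
A type $(z,\sigma)$ with $z\ne0$ is the type of an indecomposable representation if and only if $|\sigma_i|\le z_i^\circ$ for all $i$ and one of the following holds:
\begin{itemize}
\item[\rm(i)] $z^\circ$ is a unit vector;
\item[\rm(ii)] $\supp z^\circ$ is $\bullet\!\to\!\bullet$, and $|\sigma_i|\le1$ for all $i$;
\item[\rm(iii)] $\supp z^\circ$ is connected and is neither $\bullet$ nor $\bullet\!\to\!\bullet$.\qed
\end{itemize}
\end{corollary}

If all scalar products are positive definite, then $\sigma=z$, which forces $z^\circ=z$. We recover the set $D(Q)$ of \cite{Ser98}. In case (iii) with $\F=\C$, Theorem \ref{params} gives
\[
1-\sum_iz_i^2+2\sum_{\alpha:i\to j}z_iz_j
\]
real parameters. This agrees with \cite{Ser98} when each complex parameter is counted twice.

For an indefinite example, take $\bullet\!\to\!\bullet\!\gets\!\bullet$ and $z=(11,8,1)$. The reduction is
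\[
(11,8,1)\to(5,8,1)\to(5,4,1)\to(3,4,1).
\]
So an indecomposable representation exists exactly when the first space has Witt index at least $4$ and the second has Witt index at least $2$. In that case there are $7$ real parameters, both over $\R$ and over $\C$.

\subsection{Systems of subspaces}

Consider $n$ subspaces of dimensions $d_1,\dots,d_n$ in a space of dimension $d>0$ with a scalar product of sign $1$. The corresponding $Q$ is a star with a marked half-loop at the centre. An indecomposable representation with $d>0$ has injective arrows, so it is a system of subspaces. The reflections are
\[
d_i\mapsto d-d_i,\qquad d\mapsto2(d_1+\dots+d_n)-d.
\]
Theorem \ref{main} thus decides, for every signature, whether an orthogonally indecomposable system exists. In the definite case only reflections of the first kind can be used.

For example, three planes in a space of dimension $7$ reduce to three planes in a space of dimension $5$, with $q=-11/2$. So an indecomposable triple exists for every indefinite scalar product and for no definite one. Such triples have $8$ real parameters over $\R$ and $12$ over $\C$.

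\end{document}
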